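\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\B}{\mathrm{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{Calder\'on--Lozanovski\u{\i}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

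\title[Pointwise multipliers over an arbitrary couple]{Pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces over an arbitrary couple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be any two Banach ideal spaces with the Fatou property. We prove that the pointwise multipliers from $\varphi(X,Y)$ into $\psi(X,Y)$ form a \CL{} space built on the three spaces $L_\infty$, $M(Y,X)$ and $M(X,Y)$. Its generating function is explicit and the constants of equivalence are absolute. No relation between $\varphi$ and $\psi$ is assumed, and both may depend on the point of the measure space. Earlier descriptions required either $Y=L_\infty$, together with further restrictions, or power functions. The case $Y=L_\infty$ of our theorem solves the non-symmetric and Musielak--Orlicz multiplier problems of Kiwerski and Tomaszewski. As an application we characterize factorization in that setting. We also answer in the negative a question on $\mathcal N$-functions which originates with Masty{\l}o.
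\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

\noindent 1.a.\ \textbf{Goals.}
Fix two Banach ideal spaces $X$ and $Y$. Each non-decreasing, positively homogeneous function $\varphi$ of two variables produces a \CL{} space $\varphi(X,Y)$. In this paper we determine the space
\[
M\bigl(\varphi(X,Y),\psi(X,Y)\bigr)
\]
of pointwise multipliers between any two members of this family. Throughout, $X$ and $Y$ have the Fatou property and full support. Definitions are collected in Sections~\ref{S:toolbox} and~\ref{S:conjugates}.

\medskip
\noindent 1.b.\ \textbf{Back to the couple $(X,L_\infty)$.}
For $Y=L_\infty$ and $\varphi(s,t)=tF^{-1}(s/t)$, where $F$ is a Young function, the space $\varphi(X,Y)$ is denoted by $X_F$. The choice $X=L_1$ gives Orlicz spaces, whose multipliers were studied by Ando \cite{And60} and O'Neil \cite{ONe65}. They were determined by Djakov and Ramanujan \cite{DR00} for sequences and by Le\'snik and Tomaszewski \cite{LT17} for functions. The answer involves the generalized Young conjugate
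\[
(G\ominus F)(t)=\sup\{G(st)-F(s)\colon s\ge0,\ F(s)<\infty\}
\]
or its variant $G\ominus_1F$, in which $s\le1$. After the partial results of Kolwicz, Le\'snik and Maligranda \cite{KLM13}, the symmetric case was treated in \cite{KT24}.

\medskip
\noindent\textbf{Theorem} (Kiwerski and Tomaszewski, 2024).
\emph{If $X$ is rearrangement invariant and $F,G$ are Young functions, then $M(X_F,X_G)$ is either $X_{G\ominus F}$ or $X_{G\ominus_1F}$.}

\medskip
We discuss the choice between these formulas in Remark~\ref{R:symmetric}. Two other results concern couples of the same kind. Le\'snik and Tomaszewski \cite{LT21} allowed $F$ and $G$ to depend on the point when $X=L_1$. Berezhnoi \cite{Ber25} dispensed with the symmetry of $X$, provided that the ratio $\varphi(\cdot,1)/\psi(\cdot,1)$ is non-increasing.

For a general couple, the only description we know of concerns power functions \cite{Ber23}.

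\medskip
\noindent\textbf{Theorem} (Berezhnoi, 2023).
\emph{If $0<\alpha<\beta<1$, then}
\[
M(X^\alpha Y^{1-\alpha},X^\beta Y^{1-\beta})=M(Y^{\beta-\alpha},X^{\beta-\alpha}).
\]

\medskip
\noindent 1.c.\ \textbf{One question.}
Kiwerski and Tomaszewski asked for a version of their theorem without symmetry \cite[Problem~6.4.1]{KT24}, and for an extension of their results to Musielak--Orlicz functions \cite[Problem~6.3.1]{KT24}. As far as multipliers are concerned, these problems and all the theorems above are instances of the following.

\medskip
\noindent\textbf{Question.}
\emph{What is $M(\varphi(X,Y),\psi(X,Y))$ when the couple is arbitrary, and $\varphi,\psi$ are arbitrary and may depend on the point?}

\medskip
\noindent 1.d.\ \textbf{Overview.}
Suppose that $u\in M(Y,X)$ and $v\in M(X,Y)$ are non-negative. Then $(x,y)\mapsto(x+uy,y+vx)$ acts boundedly on $X\times Y$. Hence $f$ is a multiplier whenever, at almost every point,
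\begin{equation}\label{E:criterion}
\abs f\varphi(s,t)\le\lambda\,\psi(s+ut,\,t+vs)\qquad\text{for all numbers }s,t\ge0.
\end{equation}
Our main result says that there are no other multipliers.

\begin{theoremletters}[Theorem~\ref{T:main}]\label{T:A}
Let $N(f)$ be the infimum of those $\lambda>0$ for which \eqref{E:criterion} holds with some non-negative $u$ and $v$ from the unit balls of $M(Y,X)$ and $M(X,Y)$. Then
\[
\tfrac1{100}\,N(f)\le\norm f_{M(\varphi(X,Y),\psi(X,Y))}\le2N(f).
\]
\end{theoremletters}

In particular, the multiplier space depends on the couple only through $M(Y,X)$ and $M(X,Y)$.

For concave $\varphi$ and $\psi$ the unknown functions $u,v$ can be eliminated. Define $F$ and $\widetilde F$ by $F^{-1}(r)=\varphi(r,1)$ and $\widetilde F^{-1}(r)=\varphi(1,r)$, and let $G,\widetilde G$ correspond to $\psi$ in the same way. Let $\kappa\colon\Omega\to[0,\infty]$ be the essential supremum of the unit ball of $M(Y,X)$. Write $G\ominus^\kappa F$ for the Young conjugate in which only those $s$ with $F(s)\le\kappa$ are used.

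\begin{theoremletters}[Theorem~\ref{T:explicit}]\label{T:B}
For concave $\varphi$ and $\psi$,
\[
M(\varphi(X,Y),\psi(X,Y))=M(Y,X)_{G\ominus^\kappa F}\cap M(X,Y)_{\widetilde G\ominus^{1/\kappa}\widetilde F}.
\]
For $Y=L_\infty$ this reduces to $M(X_F,X_G)=X_{G\ominus^\kappa F}$.
\end{theoremletters}

The last formula holds for non-symmetric $X$ and Musielak--Orlicz functions $F,G$, on any $\sigma$-finite measure space. In the same generality we settle the factorization problem.

\begin{theoremletters}[Theorem~\ref{T:factorization}]\label{T:C}
We have $X_F\odot M(X_F,X_G)=X_G$ if and only if there is a strictly positive $z$ in the unit ball of $X$ such that $G^{-1}(\omega,\cdot)/F^{-1}(\omega,\cdot)$ is almost increasing between $z(\omega)$ and $\kappa(\omega)$, with one constant for almost all $\omega$.
\end{theoremletters}

All our identifications of multiplier spaces hold up to equivalence of norms. The Fatou property cannot be omitted from Theorem~\ref{T:A}, and its analogue for three spaces is false (Example~\ref{X:sharp}).

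\medskip
\noindent 1.e.\ \textbf{Key ideas.}
The arguments of \cite{DR00,LT17,LT21,KT24} compare modulars, beginning on small pieces of the measure space. This uses the fact that the unit ball of $L_\infty$ has a largest element. For a general couple we proceed as follows.

$\bigstar$ We study the \emph{bad ratios} $s/t$, at which $\abs f\varphi(s,t)>\psi(s,t)$. If the multiplier $f$ has small norm, then on the set where a given ratio is bad the embedding $X\cap Y\hookrightarrow X+Y$ has small norm, after rescaling $X$.

$\bigstar$ We show that such a couple is ordered on some set of positive measure (Lemma~\ref{L:dichotomy}). This is the main new ingredient. Its proof is an exhaustion over dyadic scales, carried out in $L_1$. Moving a problem to $L_1$ by Lozanovski\u{\i}'s factorization is a known device; see Kalton \cite{Kal92}.

$\bigstar$ We construct $u$ and $v$ by applying the multiplier repeatedly and stopping at a time which depends on the point. Along the way, a bound by $1$ improves itself to a bound by $1/2$, which lets us glue local pieces together. This gluing principle comes from the induction of Djakov and Ramanujan \cite{DR00}, also used in \cite{LT17,LT21,KT24}.

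\medskip
\noindent 1.f.\ \textbf{Outline.}
Section~\ref{S:toolbox} fixes the notation and states the classical facts we need. Theorems~\ref{T:A} and~\ref{T:B} are proved in Section~\ref{S:main}, which ends with examples. Section~\ref{S:applications} contains Theorem~\ref{T:C} and the answer to the question on $\mathcal N$-functions. Section~\ref{S:next} lists some remaining problems.

\section{\textbf{Toolbox}}\label{S:toolbox}

\subsection{Banach ideal spaces}
Let $(\Omega,\Sigma,\mu)$ be a complete $\sigma$-finite measure space. All sets and functions on $\Omega$ are measurable, and relations between them hold almost everywhere. A \textbf{Banach ideal space} is a Banach space $X\subset L_0$ such that $\abs g\le\abs x$ and $x\in X$ imply $g\in X$ and $\norm g_X\le\norm x_X$. We set $\norm g_X=\infty$ for $g\notin X$, in particular when $g$ is infinite on a set of positive measure. We use the conventions $0\cdot\infty=0$, $1/0=\infty$, $1/\infty=0$ and $\inf\emptyset=\infty$, and we write
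\[
\B(X)\coloneqq\{x\ge0\colon\norm x_X\le1\}.
\]

The letters $X$ and $Y$ denote Banach ideal spaces which contain a strictly positive function (\textbf{full support}) and in which $0\le x_n\uparrow x$ implies $\norm{x_n}\uparrow\norm x$ (the \textbf{Fatou property}). In such spaces the triangle inequality holds for pointwise sums of non-negative series. The \textbf{K\"othe dual} $X^\times$ is given by the norm $\norm g_{X^\times}=\sup_{x\in\B(X)}\int\abs gx\,d\mu$, and it also has the Fatou property.

We use three classical facts.
\begin{itemize}
\item[(F1)] (Lorentz and Luxemburg; see \cite[\S71]{Zaa67}.) For every $x\in L_0$ we have $\norm x_X=\sup\{\int\abs xx^*\,d\mu\colon x^*\in\B(X^\times)\}$.
\item[(F2)] (Lozanovski\u{\i} \cite[Theorem~6]{Loz69}; see also \cite{Gil81}.) Every $0\le w\in L_1$ can be written as $w=xx^*$ with $x\in\B(X)$, $x^*\ge0$ and $\norm{x^*}_{X^\times}\le\norm w_1$.
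\item[(F3)] Every non-empty family of measurable functions $\Omega\to[0,\infty]$ has an essential supremum, that is, a least upper bound for the almost everywhere order. It is the supremum of a countable subfamily. If the family is closed under finite maxima, it is therefore the limit of an increasing sequence from the family.
\end{itemize}

\subsection{Calder\'on--Lozanovski\u{\i} construction}
Let $\mathcal U(\Omega)$ be the class of functions $\varphi\colon\Omega\times(0,\infty)^2\to(0,\infty)$ which are measurable in $\omega$ and, for each $\omega$, non-decreasing in $s$ and $t$ and positively homogeneous of degree one in $(s,t)$. Concavity is not required. We usually omit $\omega$. Since
\[
\varphi(s',t')\le\max\{s'/s,t'/t\}\,\varphi(s,t),
\]
the function $\varphi$ is continuous in $(s,t)$. Monotone limits extend it continuously to $[0,\infty)^2$. The \textbf{\CL{} space} $\varphi(X,Y)$ consists of those $g$ for which
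\[
\norm g_{\varphi(X,Y)}\coloneqq\inf\{\lambda>0\colon\abs g\le\lambda\varphi(x,y),\ x\in\B(X),\ y\in\B(Y)\}
\]
is finite. This is a quasi-norm, and it is a norm when $\varphi$ is concave. The same formula defines the construction for three spaces and a function of three variables.

A \textbf{Musielak--Orlicz function} is a map $F\colon\Omega\times[0,\infty)\to[0,\infty]$ which is measurable in the first variable, and is convex, left-continuous and zero at $0$ in the second. It is \textbf{proper} if no $F(\omega,\cdot)$ is identically $0$ or identically $\infty$ on $(0,\infty)$. Young functions are the proper ones which do not depend on $\omega$. For proper $F$ put $F^{-1}(r)\coloneqq\sup\{s\colon F(s)\le r\}$. This function is finite, continuous and concave on $[0,\infty)$, and positive for $r>0$. Moreover,
\begin{equation}\label{E:inverse}
F(s)\le r\iff s\le F^{-1}(r)\qquad(0\le r,s<\infty).
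\end{equation}
The formula $\varphi(s,t)=tF^{-1}(s/t)$ gives a bijection between proper Musielak--Orlicz functions and concave members of $\mathcal U(\Omega)$.

For a Banach ideal space $E$, not necessarily of full support, and any Musielak--Orlicz function $H$, the space $E_H$ is defined by the finiteness of
\[
\norm g_{E_H}\coloneqq\inf\{\lambda>0\colon\norm{H(\abs g/\lambda)}_E\le1\}.
\]
For improper $H$ this may be only a seminorm. If $\varphi$ corresponds to $F$, then \eqref{E:inverse} shows that $X_F=\varphi(X,L_\infty)$ with equal norms.

\subsection{Pointwise multipliers and products}
For two ideal spaces $E_0$ and $E_1$, the first of full support, $M(E_0,E_1)$ is the space of those $f$ for which
\[
\norm f_{M(E_0,E_1)}\coloneqq\sup\{\norm{fg}_{E_1}\colon g\in\B(E_0)\}
\]
is finite. Their \textbf{pointwise product} is $E_0\odot E_1\coloneqq\{gh\colon g\in E_0,\ h\in E_1\}$.

If multiplication by $f$ maps $\varphi(X,Y)$ into $\psi(X,Y)$, then it is bounded. Otherwise there are $x_n\in\B(X)$ and $y_n\in\B(Y)$ with $\norm{f\varphi(x_n,y_n)}_{\psi(X,Y)}\ge4^n$, and then $f\varphi(\sum2^{-n}x_n,\sum2^{-n}y_n)\notin\psi(X,Y)$.

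The space $M(Y,X)$ inherits the Fatou property from $X$, by interchanging two suprema. It need not have full support and may be $\{0\}$. Put
\[
\kappa\coloneqq\esssup\B(M(Y,X))\colon\Omega\to[0,\infty].
\]
Let $u\in\B(M(Y,X))$ and $v\in\B(M(X,Y))$. Then $\norm{(uv)^nx}_X\le\norm x_X$ for all $n$ and all $x\in X$, which forces $uv\le1$. By (F3), all such $u$ and $v$ satisfy
\begin{equation}\label{E:kappa}
u\le\kappa\qquad\text{and}\qquad v\le1/\kappa.
\end{equation}
For $Y=L_\infty$ we have $M(Y,X)=X$ with equal norms, so that $\kappa$ equals
\[
\kappa_X\coloneqq\esssup\B(X)>0.
\]

\section{\textbf{Main results}}\label{S:main}

\subsection{Two generalized conjugates}\label{S:conjugates}

\begin{definition}
For $\varphi,\psi\in\mathcal U(\Omega)$ and numbers $a,u,v\ge0$, put
\[
(\psi\oslash\varphi)(a,u,v)\coloneqq\inf_{s,t>0}\frac{\psi(as+ut,\,at+vs)}{\varphi(s,t)}.
\]
\end{definition}

This function is non-decreasing and positively homogeneous, and it is concave if $\psi$ is. It is measurable in $\omega$, because rational $s,t$ suffice. We denote by $N(f)$ the quasi-norm of $f$ in
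\[
(\psi\oslash\varphi)\bigl(L_\infty,M(Y,X),M(X,Y)\bigr).
\]
As $1$ is the largest element of $\B(L_\infty)$, the number $N(f)$ is the infimum of those $\lambda>0$ for which \eqref{E:criterion} holds with some $u\in\B(M(Y,X))$ and $v\in\B(M(X,Y))$.

The second conjugate is a variant of the truncations used in \cite{DR00,LT21,KT24}.

\begin{definition}
For proper Musielak--Orlicz functions $F,G$ and a measurable $k\colon\Omega\to[0,\infty]$, put
\[
(G\ominus^kF)(t)\coloneqq\sup\{G(st)-F(s)\colon s\ge0,\ F(s)<\infty,\ F(s)\le k\}.
\]
In particular, $G\ominus^\infty F=G\ominus F$.
\end{definition}

By left-continuity, rational $s$ suffice here. Thus $G\ominus^kF$ is a Musielak--Orlicz function, possibly improper. At each point of $\Omega$, and for all numbers $t,u\ge0$,
\begin{equation}\label{E:young}
(G\ominus^kF)(t)\le u\iff tF^{-1}(r)\le G^{-1}(r+u)\ \text{ for all finite }r\in[0,k].
\end{equation}
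Both implications follow from \eqref{E:inverse}. Take $s=F^{-1}(r)$ to go from left to right, and $r=F(s)$ to go back.

\subsection{Couples with a gap}
For the rest of Section~\ref{S:main} we fix
\[
\eps\coloneqq1/100.
\]

\begin{lemma}[Dichotomy]\label{L:dichotomy}
Let $\mu(A)>0$. Suppose that for every $h\in\B(X)\cap\B(Y)$ vanishing off $A$ there are $x'\in\eps\B(X)$ and $y'\in\eps\B(Y)$ with $h\le\max\{x',y'\}$. Then there is a set $D\subset A$ of positive measure such that
\[
\one_D\in\B(M(Y,X))\qquad\text{or}\qquad\one_D\in\B(M(X,Y)).
\]
\end{lemma}

\begin{proof}
The hypothesis passes to subsets, so we may assume that $m\coloneqq\mu(A)$ is finite.

\smallskip
\textbf{Step 1: Transfer to $L_1$.}
For $w\ge0$ define
\begin{align*}
p(w)&\coloneqq\inf\{\norm x_X\norm{y^*}_{Y^\times}\colon w\le xy^*,\ 0\le x\in X,\ 0\le y^*\in Y^\times\},\\
q(w)&\coloneqq\inf\{\norm y_Y\norm{x^*}_{X^\times}\colon w\le yx^*,\ 0\le y\in Y,\ 0\le x^*\in X^\times\}.
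\end{align*}
We abbreviate $p(\one_E)$ and $q(\one_E)$ to $p(E)$ and $q(E)$. Both functionals are monotone and positively homogeneous. Their square roots are countably subadditive:
\begin{equation}\label{E:subadditive}
p\Bigl(\sum_nw_n\Bigr)^{1/2}\le\sum_np(w_n)^{1/2},\qquad
q\Bigl(\sum_nw_n\Bigr)^{1/2}\le\sum_nq(w_n)^{1/2}.
\end{equation}
Indeed, if $p(w_n)^{1/2}<a_n$, then after rescaling $w_n\le x_ny_n^*$ with both factors of norm at most $a_n$, and $\sum w_n\le(\sum x_n)(\sum y_n^*)$. The same argument applies to $q$. Next,
\begin{equation}\label{E:CS}
\norm w_1^2\le p(w)q(w)\qquad\text{whenever }p(w),q(w)<\infty.
\end{equation}
This follows from the Cauchy--Schwarz inequality, because $w\le xy^*$ and $w\le yx^*$ give $w\le(xx^*)^{1/2}(yy^*)^{1/2}$.

We claim that for every $0\le w\in L_1$ vanishing off $A$ there is a partition $A=A_0\cup A_1\cup A_2$ with
\begin{equation}\label{E:split}
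p(w\one_{A_0})\le\eps\norm w_1,\quad
q(w\one_{A_1})\le\eps\norm w_1,\quad
\norm{w\one_{A_2}}_1\le2\eps\norm w_1.
\end{equation}
Use (F2) in both spaces to write $w=xx^*=yy^*$, where $x\in\B(X)$, $y\in\B(Y)$ and $\norm{x^*}_{X^\times},\norm{y^*}_{Y^\times}\le\norm w_1$. Let $x',y'$ be given by the hypothesis for $h=\min\{x,y\}\one_A$. Set
\[
A_0\coloneqq A\cap\{y\le x'\},\qquad A_1\coloneqq(A\setminus A_0)\cap\{x\le y'\},
\]
and let $A_2$ be the rest of $A$. Then $w\le x'y^*$ on $A_0$ and $w\le y'x^*$ on $A_1$. On $A_2$, the inequality $\min\{x,y\}\le\max\{x',y'\}$ forces $x\le x'$ or $y\le y'$, so $w\le x'x^*+y'y^*$ there. These three bounds give \eqref{E:split}.

\smallskip
\textbf{Step 2: Exhaustion, one scale at a time.}
Apply \eqref{E:split} to $\one_A$. One of the sets $A_0,A_1$ has measure at least $0.49m$. Interchanging $X$ and $Y$ interchanges $p$ and $q$ and does not affect the lemma. We may therefore assume that there is $D_0\subset A$ with
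\[
\mu(D_0)\ge0.49m\qquad\text{and}\qquad p(D_0)\le\eps m.
\]
Put $t_n\coloneqq2^{-n}\eps m$. We construct sets $D_0\supset D_1\supset\cdots$ with $\mu(D_n\setminus D_{n+1})\le2t_n$ such that
\begin{equation}\label{E:scale}
E\subset D_n\ \text{ and }\ q(E)\le t_n\quad\Longrightarrow\quad\mu(E)\le t_n.
\end{equation}
For $n=0$ this follows from \eqref{E:CS}.

Suppose that $D_n$ has been found, and write $t=t_n$. Call a set $E\subset D_n$ an \emph{obstacle} if $q(E)\le t/2<\mu(E)$. By \eqref{E:scale}, an obstacle has measure at most $t$.

There cannot be three pairwise disjoint obstacles. If there were, their union $E$ would satisfy
\[
\tfrac32t<\mu(E)\le3t\qquad\text{and, by \eqref{E:subadditive},}\qquad q(E)\le\tfrac92t.
\]
Apply \eqref{E:split} to $\one_E$ and put $E_i=E\cap A_i$. Then
\begin{align*}
\mu(E_0)&\le\bigl(3\eps t\cdot\tfrac92t\bigr)^{1/2}\le0.4t&&\text{(by \eqref{E:CS})},\\
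\mu(E_1)&\le t&&\text{(by \eqref{E:scale}, since $q(E_1)\le3\eps t$)},\\
\mu(E_2)&\le6\eps t=0.06t.
\end{align*}
Hence $\mu(E)\le1.46t$, a contradiction.

Remove from $D_n$ a maximal disjoint family of obstacles, and call what is left $D_{n+1}$. We have removed measure at most $2t$. The set $D_{n+1}$ contains no obstacle, which is \eqref{E:scale} for $n+1$.

Let $D\coloneqq\bigcap_nD_n$. Then $\mu(D)\ge0.49m-4\eps m>0$. Moreover,
\begin{equation}\label{E:sets}
\mu(E)\le2q(E)\qquad\text{for every }E\subset D.
\end{equation}
Indeed, if $t_0\le q(E)<\infty$, then \eqref{E:CS} gives $\mu(E)^2\le t_0q(E)\le q(E)^2$. If $t_{n+1}\le q(E)<t_n$, then $\mu(E)\le t_n\le2q(E)$. If $q(E)=0$, then $\mu(E)\le t_n$ for all $n$.

\smallskip
\textbf{Step 3: From sets to functions.}
Let $S_n$ be the set of non-negative simple functions which vanish off $D$ and take at most $n$ non-zero values. It is stable under multiplication by indicators. We show by induction that
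\begin{equation}\label{E:simple}
\norm w_1\le2q(w)\qquad\text{for all }w\in S_n.
\end{equation}
The case $n=1$ is \eqref{E:sets}.

Assume \eqref{E:simple} and let $w\in S_n$. With the partition \eqref{E:split}, write $w=w_0+w'$, where $w_0=w\one_{A_0}$. Then $p(w_0)\le\eps\norm w_1$, while $w'\in S_n$ and
\[
\norm{w'}_1\le2q(w\one_{A_1})+\norm{w\one_{A_2}}_1\le4\eps\norm w_1=\tfrac1{25}\norm w_1.
\]
Repeating this with $w'$, and so on, we obtain $w=\sum_{j\ge0}w_j$ with $p(w_j)\le\eps\,25^{-j}\norm w_1$. By \eqref{E:subadditive},
\[
p(w)\le\eps\bigl(\tfrac54\bigr)^2\norm w_1=\tfrac1{64}\norm w_1\qquad(w\in S_n).
\]
Every $w\in S_{n+1}$ is a sum of two members of $S_n$, so \eqref{E:subadditive} gives $p(w)\le\frac1{32}\norm w_1$. Now \eqref{E:CS} yields
\begin{equation}\label{E:better}
\norm w_1\le\tfrac1{32}\,q(w)\qquad(w\in S_{n+1}).
\end{equation}
This completes the induction, and shows that \eqref{E:better} holds for every $n$.

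Finally, let $y\in\B(Y)$ and $x^*\in\B(X^\times)$. Every simple function $0\le w\le yx^*\one_D$ has $q(w)\le1$, and hence $\norm w_1\le1$. Thus $\int_Dyx^*\,d\mu\le1$. By (F1), $\norm{y\one_D}_X\le1$. This means that $\one_D\in\B(M(Y,X))$.
\end{proof}

\subsection{Pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}
We write $\norm f_M$ for the quasi-norm of $f$ in $M(\varphi(X,Y),\psi(X,Y))$.

\begin{theorem}[Multipliers over an arbitrary couple]\label{T:main}
Let $X$ and $Y$ be Banach ideal spaces with the Fatou property and full support, and let $\varphi,\psi\in\mathcal U(\Omega)$. Then
\[
M(\varphi(X,Y),\psi(X,Y))=(\psi\oslash\varphi)\bigl(L_\infty,M(Y,X),M(X,Y)\bigr).
\]
More precisely, $\frac1{100}N(f)\le\norm f_M\le2N(f)$ for every $f\in L_0$.
\end{theorem}

\begin{proof}
\textbf{Proof of the upper estimate.}
Suppose that \eqref{E:criterion} holds with $u\in\B(M(Y,X))$ and $v\in\B(M(X,Y))$. For $x\in\B(X)$ and $y\in\B(Y)$ we get
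\[
\abs f\varphi(x,y)\le\lambda\psi(x+uy,y+vx),
\]
where $x+uy\in2\B(X)$ and $y+vx\in2\B(Y)$. Thus $\norm f_M\le2\lambda$.

\smallskip
\textbf{Proof of the lower estimate.}
By homogeneity, it suffices to take $f\ge0$ with $\norm f_M<\eps$ and prove that $N(f)\le1$. The assumption on $f$ has the following consequence.
\begin{itemize}
\item[($\clubsuit$)] If $c>0$, $x\in c\B(X)$ and $y\in c\B(Y)$, then $f\varphi(x,y)\le\psi(x',y')$ for some $x'\in\eps c\B(X)$ and $y'\in\eps c\B(Y)$.
\end{itemize}
Call a number $\tau>0$ \emph{bad at $\omega$} if $f\varphi(\tau,1)>\psi(\tau,1)$ at $\omega$. In this case set, again at $\omega$,
\begin{align*}
U(\omega,\tau)&\coloneqq\inf\{a>0\colon\psi(a,1)\ge f\varphi(\tau,1)\}\in[\tau,\infty],\\
V(\omega,\tau)&\coloneqq\inf\{b>0\colon\psi(1,b)\ge f\varphi(1,1/\tau)\}\in[1/\tau,\infty].
\end{align*}
By continuity, each infimum is attained when it is finite.

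A \emph{bad selection} is a measurable function $r\colon\Omega\to[0,\infty)$ such that $r(\omega)$ is bad at $\omega$ whenever $r(\omega)>0$. Put $U_r(\omega)\coloneqq U(\omega,r(\omega))$ where $r>0$, and $U_r\coloneqq0$ elsewhere. Then $U_r\ge r$, and $U_r$ is measurable because rational $a$ suffice. The maximum of two bad selections is a bad selection, and
\begin{equation}\label{E:max}
U_{\max\{r_1,r_2\}}=\max\{U_{r_1},U_{r_2}\}.
\end{equation}

\smallskip
\textbf{Step 1: Iterate and stop.}
We claim that, for every bad selection $r$,
\begin{equation}\label{E:improve}
\norm r_{M(Y,X)}\le1\quad\Longrightarrow\quad\norm{U_r}_{M(Y,X)}\le\tfrac12.
\end{equation}
Take any $y_0\in\B(Y)$. Given $y_n\in\eps^n\B(Y)$, we have $ry_n\in\eps^n\B(X)$. So ($\clubsuit$) provides $x_{n+1}\in\eps^{n+1}\B(X)$ and $y_{n+1}\in\eps^{n+1}\B(Y)$ with
\begin{equation}\label{E:orbit}
f\varphi(r,1)\,y_n=f\varphi(ry_n,y_n)\le\psi(x_{n+1},y_{n+1}).
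\end{equation}
Since $\sum y_n\in Y$, we have $y_n\to0$ almost everywhere.

Fix a point, outside the exceptional null sets, at which $r>0$ and $y_0>0$. Let $n\ge0$ be the first index with $y_{n+1}\le y_n$ at this point. It exists because $y_n\to0$, and its minimality gives $y_n\ge y_0$. Dividing \eqref{E:orbit} by $y_n$, we obtain
\[
f\varphi(r,1)\le\psi(x_{n+1}/y_n,\,y_{n+1}/y_n)\le\psi(x_{n+1}/y_0,\,1).
\]
Hence $U_ry_0\le x_{n+1}$ at this point. It follows that $U_ry_0\le\sum_{j\ge1}x_j$ almost everywhere. Therefore $\norm{U_ry_0}_X\le\eps/(1-\eps)\le1/2$, which proves \eqref{E:improve}.

\smallskip
\textbf{Step 2: Gluing.}
Let $\mathcal R$ be the family of bad selections which belong to $\B(M(Y,X))$. It contains $0$. Since $r\le U_r$, the implication \eqref{E:improve} shows that every $r\in\mathcal R$ has norm at most $1/2$. Thus $\mathcal R$ is closed under finite maxima, and by \eqref{E:max} so is $\{U_r\colon r\in\mathcal R\}$. By (F3), \eqref{E:improve} and the Fatou property,
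\[
u\coloneqq\esssup_{r\in\mathcal R}U_r\in\B(M(Y,X)).
\]
In particular, if a number $\tau>0$ is bad at every point of a set $D$, then
\begin{equation}\label{E:u}
\tau\one_D\in\B(M(Y,X))\quad\Longrightarrow\quad U(\cdot,\tau)\le u\ \text{ a.e.\ on }D.
\end{equation}

Now interchange $X$ with $Y$, and interchange the two variables in $\varphi$ and in $\psi$. This preserves ($\clubsuit$). It turns the bad number $\tau$ into the bad number $1/\tau$, and the new value of $U$ at $1/\tau$ is $V(\cdot,\tau)$. So the same construction gives $v\in\B(M(X,Y))$ such that, for all $\tau$ and $D$ as above,
\begin{equation}\label{E:v}
\tau^{-1}\one_D\in\B(M(X,Y))\quad\Longrightarrow\quad V(\cdot,\tau)\le v\ \text{ a.e.\ on }D.
\end{equation}

\smallskip
\textbf{Step 3: The functions $u$ and $v$ suffice.}
Fix $\tau>0$ and suppose that the set
\[
A\coloneqq\{f\varphi(\tau,1)>\psi(\tau+u,\,1+v\tau)\}
\]
has positive measure. On $A$, the quantity $f\varphi(\tau,1)$ exceeds each of $\psi(\tau,1)$, $\psi(u,1)$ and $\tau\psi(1,v)$. Consequently, $\tau$ is bad at every point of $A$, and
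\begin{equation}\label{E:contradiction}
U(\cdot,\tau)>u\quad\text{and}\quad V(\cdot,\tau)>v\qquad\text{on }A.
\end{equation}

Let $Z$ be the space $X$ with the norm $\tau\norm\cdot_X$. Take $h\in\B(Z)\cap\B(Y)$ vanishing off $A$. Applying ($\clubsuit$) to the pair $(\tau h,h)$, we find $x'\in\eps\B(X)$ and $y'\in\eps\B(Y)$ such that
\[
\psi(\tau h,h)<f\varphi(\tau h,h)\le\psi(x',y')\qquad\text{on }\{h>0\}.
\]
As $\psi$ is monotone, $h\le\max\{x'/\tau,y'\}$. Here $x'/\tau\in\eps\B(Z)$, so Lemma~\ref{L:dichotomy} applies to the couple $(Z,Y)$. It gives a set $D\subset A$ of positive measure for which the premise of \eqref{E:u} or of \eqref{E:v} holds. Either case contradicts \eqref{E:contradiction}. Hence $\mu(A)=0$.

Discard the null sets $A$ corresponding to all rational $\tau>0$. At the remaining points, continuity and homogeneity give \eqref{E:criterion} with $\lambda=1$. Thus $N(f)\le1$.
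\end{proof}

We now express the result through Young conjugates. For concave $\varphi,\psi\in\mathcal U(\Omega)$, let $F,\widetilde F,G,\widetilde G$ be the proper Musielak--Orlicz functions determined by
\begin{gather*}
F^{-1}(r)=\varphi(r,1),\qquad\widetilde F^{-1}(r)=\varphi(1,r),\\
G^{-1}(r)=\psi(r,1),\qquad\widetilde G^{-1}(r)=\psi(1,r).
\end{gather*}

\begin{theorem}[Explicit form]\label{T:explicit}
Let $X,Y$ be as in Theorem~\ref{T:main}, and let $\varphi,\psi\in\mathcal U(\Omega)$ be concave.
\begin{enumerate}
\item With $H_0=G\ominus^\kappa F$ and $H_1=\widetilde G\ominus^{1/\kappa}\widetilde F$,
\[
M(\varphi(X,Y),\psi(X,Y))=M(Y,X)_{H_0}\cap M(X,Y)_{H_1}.
\]
\item If $M(X,Y)=\{0\}$, then $M(\varphi(X,Y),\psi(X,Y))=M(Y,X)_{G\ominus F}$.
\item For all proper Musielak--Orlicz functions $F$ and $G$,
\[
M(X_F,X_G)=X_{G\ominus^{\kappa_X}F}.
\]
\end{enumerate}
In each case $\frac1{200}\norm f\le\norm f_M\le2\norm f$, where $\norm\cdot$ is the norm of the right-hand side. In \textup{(1)} this means the maximum of the two seminorms.
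\end{theorem}

\begin{proof}
(1) By Theorem~\ref{T:main}, it suffices to show that $N(f)\le\norm f\le2N(f)$.

Suppose that \eqref{E:criterion} holds with $\lambda=1$ and $u,v$ in the unit balls. If $r\in[0,\kappa]$ is finite, then $vr\le1$ by \eqref{E:kappa}. Hence
\[
\abs fF^{-1}(r)\le\psi(r+u,2)\le2G^{-1}(r+u).
\]
By \eqref{E:young}, $H_0(\abs f/2)\le u$. If $r\in[0,1/\kappa]$ is finite, then $ur\le1$, and
\[
\abs f\widetilde F^{-1}(r)\le\psi(2,r+v)\le2\widetilde G^{-1}(r+v).
\]
So $H_1(\abs f/2)\le v$. This proves $\norm f\le2N(f)$.

Conversely, suppose that $u\coloneqq H_0(\abs f)\in\B(M(Y,X))$ and $v\coloneqq H_1(\abs f)\in\B(M(X,Y))$. Let $s,t>0$. Where $s/t\le\kappa$, the equivalence \eqref{E:young} gives $\abs f\varphi(s,t)\le\psi(s+ut,t)$. Elsewhere $t/s\le1/\kappa$, and it gives $\abs f\varphi(s,t)\le\psi(s,t+vs)$. Thus \eqref{E:criterion} holds with $\lambda=1$. This proves $N(f)\le\norm f$.

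(2) Here $v=0$. By \eqref{E:young}, condition \eqref{E:criterion} says exactly that $(G\ominus F)(\abs f/\lambda)\le u$. Hence $N(f)=\norm f$.

(3) Take $Y=L_\infty$. The lower estimate is contained in (1). For the upper one, let $u\coloneqq H_0(\abs f)\in\B(X)$ and $x\in\B(X)$. Since $x\le\kappa_X$, the equivalence \eqref{E:young} gives $\abs fF^{-1}(x)\le G^{-1}(x+u)$. The last function has norm at most $2$ in $X_G$.
\end{proof}

\begin{remark}[The symmetric case]\label{R:symmetric}
If $X$ is rearrangement invariant, then $\kappa_X$ is constant. It equals $1/\norm{e_1}_X$ for a sequence space and $1/\lim_{t\to0^+}\norm{\one_{[0,t]}}_X$ for a function space. When $\kappa_X=\infty$, Theorem~\ref{T:explicit}(3) gives $X_{G\ominus F}$. Otherwise, under the normalization $\kappa_X=F(1)=1$, it gives $X_{G\ominus_1F}$. These are the two formulas of \cite{KT24}.

The division into cases in the arXiv version of \cite[Theorem~A]{KT24} needs an adjustment. It asserts the untruncated formula for function spaces whenever $G$ is finite-valued. However, for $X=L_\infty[0,1]$, $F(t)=t$ and $G(t)=t^2$, we have $M(X_F,X_G)=L_\infty$, while $G\ominus F$ is infinite on $(0,\infty)$. Truncating whenever $\kappa_X<\infty$ repairs this.
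\end{remark}

\begin{remark}[Embeddings]
With $f=1$, Theorem~\ref{T:main} characterizes the inclusion $\varphi(X,Y)\subset\psi(X,Y)$. For the couple $(L_1,L_\infty)$ over a non-atomic measure, it becomes the classical condition $G(\omega,cs)\le F(\omega,s)+u(\omega)$, with $c>0$ and $u\in L_1$, for an inclusion between Musielak--Orlicz spaces (see \cite[\S8]{Mus83}).
\end{remark}

\begin{example}[Power functions]
Let $\varphi=s^\alpha t^{1-\alpha}$ and $\psi=s^\beta t^{1-\beta}$ with $0<\alpha<\beta<1$. If $uv\le1$, then
\[
u^{\beta-\alpha}\le\inf_{r>0}\frac{(r+u)^\beta(1+vr)^{1-\beta}}{r^\alpha}\le2u^{\beta-\alpha},
\]
where the upper bound follows by letting $r\to u$. So $f$ is a multiplier if and only if $\abs f^{1/(\beta-\alpha)}\in M(Y,X)$. This recovers the formula of \cite{Ber23} up to equivalence of norms.
\end{example}

\begin{example}[Symmetric couples on the unit interval]\label{X:ri}
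Let $X,Y$ be rearrangement invariant spaces on $[0,1]$. If $M(X,Y)\ne\{0\}$, then it contains the indicator of a set of positive measure. By symmetry it contains the indicators of all sets of that measure, and so $X\subset Y$. Therefore
\[
M(\varphi(X,Y),\psi(X,Y))=M(Y,X)_{G\ominus F}\qquad\text{whenever }X\not\subset Y,
\]
for all concave $\varphi,\psi$. After interchanging the spaces if necessary, this covers every couple with $X\ne Y$.

For instance, let $1<p<q<\infty$ and $1/r=1/p-1/q$. H\"older's inequality for Lorentz spaces and testing on indicators give $M(L_{q,1},L_{p,\infty})=L_{r,\infty}$. Hence
\[
M\bigl(\varphi(L_{p,\infty},L_{q,1}),\psi(L_{p,\infty},L_{q,1})\bigr)=(L_{r,\infty})_{G\ominus F}.
\]
Here $Y\odot M(Y,X)\subset L_{p,1}\ne X$. So this couple cannot be reduced to one of the form $(E,L_\infty)$ by cancelling a common factor.
\end{example}

\begin{example}[Limits of the theorem]\label{X:sharp}
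(a) The Fatou property is needed. Let $X=c_0$, $Y=\ell_\infty$, $\varphi(s,t)=\sqrt{st}$ and $\psi(s,t)=s$. Both \CL{} spaces equal $c_0$, so the multipliers form $\ell_\infty$. But \eqref{E:criterion} forces $\abs f\le2\lambda\sqrt u$ with $u\in M(\ell_\infty,c_0)=c_0$.

(b) The criterion does not extend to three spaces. Let $X_1,X_2$ be rearrangement invariant spaces on $[0,1]$, neither contained in the other, and let $X_3=X_1\cap X_2$. The functions $\min\{s_1,s_2\}$ and $s_3$ both generate $X_3$. The analogue of \eqref{E:criterion} for $f=1$ would be
\[
\min\{s_1,s_2\}\le\lambda(u_1s_1+u_2s_2+s_3),\qquad u_i\in M(X_i,X_3).
\]
This is impossible, since $u_1=u_2=0$ by Example~\ref{X:ri}.
\end{example}

\section{\textbf{Applications}}\label{S:applications}

\subsection{Factorization of Calder\'on--Lozanovski\u{\i} spaces}
For Young functions and symmetric $X$, the equality $X_F\odot M(X_F,X_G)=X_G$ is governed by the relation $F^{-1}(G\ominus F)^{-1}\approx G^{-1}$ on a suitable range of arguments; see \cite{KLM14,LT17,KT24}. Le\'snik and Tomaszewski \cite{LT21} showed that this relation is no longer necessary for Musielak--Orlicz spaces. The following criterion holds in all these settings. Its proof uses Theorem~\ref{T:main} twice, once for multipliers and once for an embedding.

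\begin{theorem}[Factorization]\label{T:factorization}
Let $X$ be a Banach ideal space with the Fatou property and full support, and let $F,G$ be proper Musielak--Orlicz functions. For $r>0$ put $R(\omega,r)\coloneqq G^{-1}(\omega,r)/F^{-1}(\omega,r)$. Then $X_F\odot M(X_F,X_G)=X_G$ if and only if there are $C>0$ and a strictly positive $z\in\B(X)$ such that, for almost every $\omega$,
\begin{equation}\label{E:almost}
R(\omega,r)\le CR(\omega,r')\quad\text{for all finite }r,r'\text{ with }z(\omega)\le r\le r'\le\kappa_X(\omega).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Proof of sufficiency.}
The product is always contained in $X_G$. For the reverse inclusion, it is enough to factorize $g$ with $\abs g\le G^{-1}(x)$ and $x\in\B(X)$. Put $x_1\coloneqq\max\{x,z\}$. Given $x'\in\B(X)$, put $x_2\coloneqq\max\{x_1,x'\}$. Then $z\le x_1\le x_2\le\kappa_X$ and $\norm{x_2}_X\le3$. By \eqref{E:almost},
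\[
R(x_1)F^{-1}(x')\le CR(x_2)F^{-1}(x_2)=CG^{-1}(x_2).
\]
Thus $R(x_1)$ has norm at most $3C$ in $M(X_F,X_G)$. The other factor $g/R(x_1)$ is dominated by $F^{-1}(x_1)$, so it has norm at most $2$ in $X_F$.

\smallskip
\textbf{Proof of necessity.}
Fix a strictly positive $e\in\B(X)$. For $a\ge0$ define
\[
\theta(\omega,a)\coloneqq\inf\Bigl\{\frac{G^{-1}(\omega,r+a)}{F^{-1}(\omega,r)}\colon0<r<\infty,\ r\le\kappa_X(\omega)\Bigr\}.
\]
Rational $r$ suffice, so $\theta$ is measurable in $\omega$. As a function of $a$ it is finite, non-negative, non-decreasing and concave. By Theorem~\ref{T:explicit}(3) and \eqref{E:young}, every $f\in M(X_F,X_G)$ is dominated by a multiple of $\theta(u)$ for some $u\in\B(X)$.

By the assumed factorization, each $g\in X_G$ therefore satisfies $\abs g\le cF^{-1}(x)\theta(u)$ for some $c>0$ and $x,u\in\B(X)$. By concavity,
\begin{equation}\label{E:dominated}
\abs g\le9c\,F^{-1}(a)\theta(a),\qquad\text{where }0<a\coloneqq\tfrac13(x+u+e)\in\B(X).
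\end{equation}
The choice $g=G^{-1}(e)$ shows that, for almost every $\omega$, the function $\theta(\omega,\cdot)$ is positive at some point of $(0,\infty)$. By concavity and monotonicity it is then positive at every such point. After discarding a null set, the functions
\[
\sigma(s,t)\coloneqq t\sqrt{G^{-1}(s/t)}\qquad\text{and}\qquad\chi(s,t)\coloneqq t\sqrt{F^{-1}(s/t)\,\theta(s/t)}
\]
belong to $\mathcal U(\Omega)$, since each is the geometric mean of two members of this class.

If $h\in\sigma(X,L_\infty)$, then $h^2\in X_G$, and \eqref{E:dominated} shows that $h\in\chi(X,L_\infty)$. So the constant function $1$ is a multiplier between these two spaces. Theorem~\ref{T:main} and \eqref{E:kappa} provide $\lambda>0$, $u_0\in\B(X)$ and $0\le v_0\le1/\kappa_X$ such that, almost everywhere,
\[
\sigma(r,1)\le\lambda\chi(r+u_0,1+v_0r)\qquad\text{for all }r>0.
\]
Put $z\coloneqq(u_0+e)/2$, and let $r,r'$ be finite with $z\le r\le r'\le\kappa_X$. Then $u_0\le2r$ and $v_0r\le1$, so $\sigma(r,1)\le3\lambda\chi(r,1)$. Squaring this and using the definition of $\theta$, we obtain
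\[
R(r)\le9\lambda^2\theta(r)\le9\lambda^2\,\frac{G^{-1}(r'+r)}{F^{-1}(r')}\le18\lambda^2R(r').\qedhere
\]
\end{proof}

\subsection{Factorization can fail for $\mathcal N$-functions}
An \textbf{$\mathcal N$-function} is a finite Young function $F$, positive on $(0,\infty)$, such that $F(t)/t$ tends to $0$ at zero and to $\infty$ at infinity. Problem~6.1.1 in \cite{KT24}, a version of a question of Masty{\l}o, asks whether $F^{-1}(G\ominus F)^{-1}\approx G^{-1}$ must hold when $F$, $G$ and $G\ominus F$ are all $\mathcal N$-functions. Condition \eqref{E:almost} suggests how to build a counterexample.

\begin{example}
Let $F(t)=t^2$. Let $d(\tau)$ be the distance from $\tau\in\mathbb R$ to the set $\{\pm n^2\colon n=0,1,\dots\}$, and put
\[
\gamma(r)\coloneqq r^{5/8}\exp\bigl(\tfrac14d(\log r)\bigr),\qquad G(t)\coloneqq\int_0^t\gamma^{-1}(s)\,\frac{ds}s.
\]
The function $\tau\mapsto\log\gamma(e^\tau)$ is piecewise linear with slopes $3/8$ and $7/8$. Thus $\gamma$ is an increasing bijection of $(0,\infty)$, and $\gamma^{-1}(s)/s$ is increasing. It follows that $G$ is convex and $\gamma^{-1}(t/2)\le G(t)\le\gamma^{-1}(t)$. Equivalently, $\gamma\le G^{-1}\le2\gamma$.

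Since $d(\tau)=o(\abs\tau)$ as $\abs\tau\to\infty$, we have $\log G(t)/\log t\to8/5$ both at zero and at infinity. So $G$ is an $\mathcal N$-function, and $G(t)\le c\max\{t^{3/2},t^{7/4}\}$ for some $c>0$. For $H\coloneqq G\ominus F$, taking $s=1$ and maximizing over $s$, respectively, gives
\[
G(t)-1\le H(t)\le c'\max\{t^6,t^{14}\}.
\]
Also, $H(t)>0$ for $t>0$, because $G(st)/s^2\to\infty$ as $s\to0^+$. Hence $H$ is an $\mathcal N$-function too.

On the other hand, $\log R(e^\tau)$ differs by at most $\log2$ from $\tau/8+d(\tau)/4$. The latter function has slope $-1/8$ on arbitrarily long intervals in every neighbourhood of $+\infty$ and of $-\infty$. So $R=G^{-1}/F^{-1}$ is not equivalent to a non-decreasing function near zero or near infinity. Since $H^{-1}$ is non-decreasing, the relation $F^{-1}H^{-1}\approx G^{-1}$ fails both for small and for large arguments. By Theorem~\ref{T:factorization}, the Orlicz space $L_G[0,1]$ does not factorize through $L_F[0,1]$.
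\end{example}

\section{\textbf{What remains?}}\label{S:next}

\subsection{Quasi-Banach couples}
Duality enters the proof of Theorem~\ref{T:main} only through Lemma~\ref{L:dichotomy}.

\begin{problem}
Does Theorem~\ref{T:main} hold, with other constants, for all quasi-Banach ideal spaces with the Fatou property?
\end{problem}

\subsection{Factorization over a general couple}
For $\varphi(s,t)=t$ and $\psi(s,t)=s$, factorization means that $Y\odot M(Y,X)=X$. Any extension of Theorem~\ref{T:factorization} must take this property of the couple into account.

\begin{problem}
Characterize those $X,Y,\varphi,\psi$ for which
\[
\varphi(X,Y)\odot M(\varphi(X,Y),\psi(X,Y))=\psi(X,Y).
\]
\end{problem}

The problems in \cite{KT24} on Orlicz--Lorentz spaces with two different weights, on symmetrizations and on non-commutative spaces are not addressed here.

\end{document}
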